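\documentclass[aps,preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Lie}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\EE}{{\cal E}}
\newcommand{\TT}{{\cal T}}
\newcommand{\KK}{{\cal K}}
\newcommand{\ck}{\mathfrak{c}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Vacuum dynamical horizons with prescribed geometry and smooth transitions between isolated horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the geometry of the sections of a dynamical horizon can evolve in vacuum. A smooth family of metrics and normal curvature forms on the sphere occurs on a vacuum dynamical horizon, with radiation crossing every section, if and only if each member is strictly stable and the area has positive derivative. No symmetry or smallness is assumed. In particular, all sections may have exactly the geometry of subextremal Kerr horizons, with the mass and angular momentum restricted only by the area law. We also prove a gluing theorem for dynamical horizons. It yields smooth vacuum spacetimes in which a single marginally trapped tube starts as one subextremal Kerr horizon, becomes spacelike, and ends after a finite time as any other subextremal Kerr horizon of larger area. The same holds for distorted horizons.
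\end{abstract}

\maketitle

\section{Introduction}

The boundary of an evolving black hole is commonly modelled by a marginally trapped tube (MTT), that is, a hypersurface foliated by spheres of vanishing outgoing expansion \cite{AK04,AK25}. A black hole in equilibrium has a null tube, called a non--expanding horizon or, under a further stationarity condition, an isolated horizon (IH). A growing black hole has a spacelike tube, called a dynamical horizon (DH). The state of the hole at one instant is described by the metric of a section and the curvature of its normal bundle. These are the data from which the horizon multipoles are built \cite{AKKL}.

Korzy\'nski \cite{K06} wrote the Einstein constraints on a MTT in a form which applies to both signatures. He used it to study linear perturbations of an IH and to extend the spherically symmetric solutions of Bartnik and Isenberg \cite{BI} to an axially symmetric family. In that family the sections keep their shape and only change their size. All of its dynamical horizons need matter. The solution of the vacuum constraints on a DH, even in axial symmetry, was listed as an open problem in \cite{AK04}.

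Vacuum DH's are known to exist. Inside a given spacetime they can be found near any strictly stable section with non--zero shear \cite{AMS}, and they form in the collapse of gravitational waves \cite{An}. In these results the geometry of the sections is an outcome of the evolution and cannot be chosen. The geometry of a single apparent horizon can be prescribed in initial data \cite{Smith,MS}. Characteristic gluing produces vacuum spacetimes of finite differentiability which end in a slowly rotating \cite{KU} or an extremal \cite{Cz} Kerr horizon. There the gluing takes place along a null hypersurface, and the marginally trapped surfaces are not followed through the dynamical phase. Tubes which pass from one IH through a DH to another IH are familiar from spherical models with matter \cite{BBGV}.

The aim of this paper is to answer two questions in vacuum, without symmetry or smallness assumptions. The first is which histories of the section geometry can occur on a DH. We show that the two well--known necessary conditions, stability and growth of the area, are also sufficient (Theorem \ref{thHistory}). The second is which equilibrium states can be connected by one smooth MTT in a smooth spacetime. For strictly stable horizons with negative ingoing expansion we show that growth of the area is the only condition (Theorem \ref{thTransition}). The link between the two is a gluing theorem for DH's (Theorem \ref{thGluing}).

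We first solve the constraints exactly, for an arbitrary history, allowing dust as a source. We then replace the dust by a rapidly oscillating shear, without changing the sections. That short gravitational waves can imitate matter is a known principle \cite{Burnett,HL,LR}, and it has been applied to the constraint equations in \cite{Touati,CR}. The new points here are the construction of the dust solutions, including the removal of the obstruction coming from angular momentum, and the fact that the replacement can keep every section exactly marginally trapped, with exactly the prescribed geometry.

\section{Constraint equations on a MTT}
\label{secConstraints}

\subsection{Variables}

All fields are smooth unless stated otherwise. Let $S$ be the two--sphere, $I$ an interval, and $H=I\times S$ a hypersurface with spacelike sections $S_t$. A section has metric $q$, covariant derivative $D$, Ricci scalar $\RR$ and area $A(t)$. Integrals are taken over the section with its area element, a dot denotes $\partial_t$, and $T^\circ$ is the symmetric trace--free part of $T$.

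Let $l$ and $k$ be future null normals with $l\cdot k=-1$. Their expansions are $\theta^l$, $\theta^k$ and their shears $\sigma^l$, $\sigma^k$. The rotation form is $\omega_A=-k\cdot\nabla_A l$. Under $l\to e^u l$, $k\to e^{-u}k$ it changes by $\dd u$, so $\Omega=\dd\omega$ is invariant. We call $(q,\Omega)$ the \emph{geometry} of the section. The part of $\partial_t$ orthogonal to the sections is
\[
n=\partial_t-\beta=a\,l-b\,k,\qquad n\cdot n=2ab ,
\]
where the shift $\beta$ is tangent to the sections. In the notation of \cite{K06}, $a=n_l$ and $b=-n_k$. We put $\kappa=-k\cdot\nabla_n l$ and introduce the stability operator and its adjoint,
\begin{align*}
L&=-\Delta+2\omega\cdot D+\tfrac12\RR+\Div\omega-|\omega|^2,\\
L^*&=-\Delta-2\omega\cdot D+\tfrac12\RR-\Div\omega-|\omega|^2 .
\end{align*}

On a MTT we have $\theta^l=0$, and in vacuum
\begin{align*}
\Lie_n q&=2a\sigma^l-2b\sigma^k-b\theta^k q,\\
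\Lie_n\omega&=D\kappa-\Div(a\sigma^l+b\sigma^k)+b\theta^k\omega+\tfrac12(b\,D\theta^k-\theta^k Db),\\
Lb&=a|\sigma^l|^2,\\
\Lie_n\theta^k+\kappa\theta^k&=-L^*a+b|\sigma^k|^2+\tfrac12 b(\theta^k)^2 .
\end{align*}
These are the equations of \cite{K06}, without the gauge condition $\kappa=0$ used there; see also \cite{G05,BF}. We assume $\theta^k<0$ and from now on normalize the null vectors by
\[
\theta^k=-1 .
\]
This fixes $\omega$. With $f=\kappa+b/2$ the equations become
\begin{align}
\Lie_n q&=2a\sigma^l-2b\sigma^k+b\,q, \label{eqQ}\\
\Lie_n\omega&=Df-\Div(a\sigma^l+b\sigma^k)-b\,\omega, \label{eqOmega}\\
Lb&=a|\sigma^l|^2, \label{eqB}\\
L^*a&=f+b|\sigma^k|^2 . \label{eqA}
\end{align}
They hold for every signature.

By a \emph{vacuum DH} we mean a solution with $a>0$ and $b>0$. Such a solution defines vacuum Cauchy data on $H$ (Appendix \ref{appK}), so it is a DH in the development of these data. We call it \emph{radiative} if $\sigma^l$ does not vanish identically on any section. This condition is part of the definition of a dynamical horizon segment in \cite{AK25}.

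A \emph{non--expanding horizon} is a null hypersurface $\mathbb{R}\times S$, generated by the lines $\mathbb{R}\times\{x\}$, with $\theta^l=0$. On it $b=0$ and $\sigma^l=0$, and all its sections are isometric.

\subsection{Stability}

We use the following facts from \cite{AMS}. An operator of the form $-\Delta$ plus lower order terms on $S$ has a simple real eigenvalue with a positive eigenfunction, called the principal eigenvalue. The adjoint has the same principal eigenvalue. If this eigenvalue is positive, the operator is invertible, and its inverse maps non--negative functions other than zero to positive functions.

A section is \emph{strictly stable} if the principal eigenvalue of $L$ is positive. Pairing with the principal eigenfunction of $L^*$ shows that this holds exactly when some $b>0$ satisfies $Lb\ge0$, $Lb\not\equiv0$. For $b>0$ we have the identity
\begin{equation}
\frac{Lb}{b}=Q(\omega-D\ln b),\qquad Q(W):=\tfrac12\RR+\Div W-|W|^2 . \label{eqQW}
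\end{equation}
Strict stability is therefore a property of $(q,\Omega)$. It says that $Q(W)>0$ for some one--form $W$ with $\dd W=\Omega$. Note that $Q$ is concave in $W$.

A \emph{history} is a smooth family $(q_t,\Omega_t)$, $t\in I$, of metrics and exact two--forms on $S$. It is \emph{admissible} if every member is strictly stable and $\dot A>0$. A DH \emph{realizes} the history if its sections carry these geometries. The shift $\beta$ is not prescribed, so the geometries are in effect given up to diffeomorphisms.

Finally, a section of a vacuum DH is called \emph{non--degenerate} if the system
\begin{equation}
\begin{aligned}
\Lie_Z q&=2z\sigma^l+2y\sigma^k-y\,q,\\
\Lie_Z\omega&=D(L^*z+y|\sigma^k|^2)-\Div(z\sigma^l-y\sigma^k)+y\,\omega,\\
Ly&=-z|\sigma^l|^2
\end{aligned}\label{eqKID}
\end{equation}
for a vector field $Z$ and functions $z$, $y$ has only the zero solution. Comparison with (\ref{eqQ})--(\ref{eqA}) shows the meaning of a solution: the displacement $zl+yk-Z$ preserves $q$, $\omega$ and $\theta^l=0$ to first order. Non--degeneracy is thus the analogue of the absence of Killing initial data in the gluing of Cauchy data \cite{CD}.

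\subsection{Results}

\begin{theorem}\label{thHistory}
A history on an arbitrary interval is realized by a radiative vacuum DH if and only if it is admissible. The DH can be chosen with all sections non--degenerate.
\end{theorem}

\begin{theorem}\label{thGluing}
Let two radiative vacuum DH's be given, one near $t=0$ and one near $t=1$. Suppose that $S_0$ and $S_1$ are non--degenerate and $A(0)<A(1)$. Then there is a radiative vacuum DH over $[0,1]$ which agrees with them near the ends. It can be chosen to realize any admissible history which agrees with theirs near the ends.
\end{theorem}

\begin{theorem}\label{thTransition}
Let $H_-$ and $H_+$ be non--expanding horizons in two smooth vacuum spacetimes. Suppose that they have strictly stable sections $S_\pm$ with $\theta^k<0$, and that $S_-$ has smaller area than $S_+$. After an arbitrarily small displacement of $S_\pm$ within $H_\pm$, there is a smooth vacuum spacetime containing a smooth MTT $H=\mathbb{R}\times S$ with the following properties.
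\begin{enumerate}
\item The part $t<0$, together with a spacetime neighbourhood, is isometric to the part of $H_-$ to the past of $S_-$.
\item The part $0<t<1$ is a radiative DH.
\item The part $t>1$, together with a spacetime neighbourhood, is isometric to the part of $H_+$ to the future of $S_+$.
\end{enumerate}
This applies to the horizons of any two subextremal Kerr black holes, the second of larger area than the first.
\end{theorem}

The trace of (\ref{eqQ}) gives $\dot A=\int b>0$ on a DH, so the conditions on the area are necessary. By (\ref{eqB}), a section of a vacuum DH is strictly stable exactly when $\sigma^l\not\equiv0$ on it. This proves the ``only if'' part of Theorem \ref{thHistory}. It also shows that every vacuum DH with an admissible history is radiative.

The spacetime in Theorem \ref{thTransition} is a neighbourhood of the horizon, and we make no claim about its global structure. Extremal horizons are not strictly stable and are not covered.

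\section{The linearized constraints}
\label{secLinear}

\subsection{Preliminaries}

On the sphere, $\Div$ is an injective elliptic operator from symmetric trace--free tensors to one--forms. Its range is the annihilator of the six--dimensional space $\ck$ of conformal Killing fields.

Dually, $X\mapsto(\Lie_Xq)^\circ$ is onto. We can therefore solve $(\dot q+\Lie_Xq)^\circ=0$ smoothly in $t$ and pull the history back by the flow of $X$. In the constraints this only changes the shift. By uniformization we may thus assume that all $q_t$ are conformal to one round metric. Then $\ck$ and the notion of a trace--free tensor do not depend on $t$.

We call $(q,\omega)$ \emph{asymmetric} if no Killing field $Z\neq0$ of $q$ satisfies $\Lie_Z\omega=0$. A non--degenerate section is asymmetric. To remove symmetries we shall use a dimension count.

\begin{lemma}\label{lemGeneric}
Let $P$ be a manifold of dimension $m$, let $O\subset\mathbb{R}^N$ be open, and let $G$ be a smooth map from $P\times O$ to a Hilbert space. Suppose that $\partial G/\partial s$, $s\in O$, has rank greater than $m$ everywhere. Then for almost every $s$ we have $G(p,s)\neq0$ for all $p\in P$.
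\end{lemma}

\begin{pf}
Locally the zero set of $G$ lies in a submanifold of codimension $m+1$, that is, of dimension $N-1$. Its projection to $O$ has measure zero.
\end{pf}

\subsection{Constraints with dust}

Put $U=a\sigma^l$ and $V=b\sigma^k$, with $a,b>0$. We add a source $\rho\ge0$ and write the constraints as $\Phi=0$, where
\begin{equation}
\begin{aligned}
\Phi_1&=2(U-V)+b\,q+\Lie_\beta q-\dot q,\\
\Phi_2&=Df-\Div(U+V)-b\,\omega+\Lie_\beta\omega-\dot\omega,\\
\Phi_3&=Lb-(|U|^2+\rho)/a,\\
\Phi_4&=L^*a-f-(|V|^2+\rho)/b .
\end{aligned}\label{eqPhi}
\end{equation}
The source is dust at rest with respect to $H$, of density $\rho/(8\pi ab)$ in units $G=1$; see Appendix \ref{appK}.

Once $q$ and $\omega$ are given on $I\times S$, the system contains no time derivatives of the other unknowns. It can be solved on each section separately.

We call a section of a solution \emph{strict} if $\rho>0$ everywhere on it and $(q,\omega)$ is asymmetric. A solution over a compact interval is \emph{regular} if $\sqrt\rho$ is smooth and each section is either strict, or non--degenerate with $\rho\equiv0$.

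To perturb a regular solution we keep $q$ and $\omega$ fixed. We let $U,V,a,b$ vary in the Sobolev space $W^{1,4}(S)$, which is an algebra compactly embedded in $C^0$. The other unknowns are replaced by
\begin{equation}
\beta+D\psi+\sum_j s_j\beta_j,\qquad f+\sum_j s_jf_j,\qquad \rho\,\Big(1+\sum_j s_jh_j\Big)^2 . \label{eqVary}
\end{equation}
Here $\psi\in W^{3,4}$ and $s\in\mathbb{R}^N$ are variables, while $\beta_j$, $f_j$, $h_j$ are fixed smooth fields. For each $t$ this gives a smooth map $\Phi_t$ of the variable $\xi=(\psi,U,V,a,b,s)$, with values in
\[
Y=W^{1,4}\times L^4\times W^{-1,4}\times W^{-1,4}.
\]
Let $\xi_t$ denote the given solution.

\begin{lemma}\label{lemOnto}
For a regular solution, $N$ and the fields in (\ref{eqVary}) can be chosen so that the derivative $\Phi_t'(\xi_t)$ is onto for all $t$.
\end{lemma}

\begin{pf}
Up to compact operators, the derivative in the variables $(\psi,U,V,a,b)$ is
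\[
\big(2(\delta U-\delta V)+\delta b\,q+2DD\delta\psi,\ -\Div(\delta U+\delta V),\ -\Delta\delta b,\ -\Delta\delta a\big).
\]
This operator is triangular. It determines in turn $\delta a$ and $\delta b$, then $\delta\psi$, then $\delta U-\delta V$ and $\delta U+\delta V$, by elliptic or algebraic equations. Hence it is Fredholm.

Suppose that $(\pi,Z,z,y)\in Y^*$ annihilates its range, and also the variations of $\Phi$ due to all smooth $\delta\beta$, $\delta f$ and $\delta\rho=2\rho h$. The variations of $f$, $U$ and $V$ give
\begin{equation}
\Div Z=-y,\qquad (DZ)^\circ=z\sigma^l+y\sigma^k,\qquad 2\pi^\circ=z\sigma^l-y\sigma^k . \label{eqAdj1}
\end{equation}
The variations of $a$, $b$ and $\beta$ give
\begin{equation}
\begin{gathered}
Ly=-z\,\frac{|U|^2+\rho}{a^2},\qquad
\tr\pi=Z\cdot\omega-L^*z-y\,\frac{|V|^2+\rho}{b^2},\\
2\Div\pi=y\,\omega-i_Z\Omega .
\end{gathered}\label{eqAdj2}
\end{equation}
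By (\ref{eqAdj1}) and the last equation, $Z$ and $\pi$ are at least as regular as $z$ and $y$. The first two equations of (\ref{eqAdj2}) then improve the regularity of $y$ and $z$. So all four fields are smooth.

If $\rho\equiv0$, elimination of $\pi$ gives exactly (\ref{eqKID}), and the functional vanishes.

If $\rho>0$, the variation of $\rho$ gives $z/a=-y/b$. Together with $\Phi_3=0$ this turns the first equation of (\ref{eqAdj2}) into $(L-Lb/b)\,y=0$. The positive function $b$ solves the same equation, so $y$ is a constant multiple of $b$. Since $\int y=-\int\Div Z=0$, we get $y=z=0$. The remaining equations say that $\Lie_Zq=0$ and $\Lie_Z\omega=0$. By asymmetry $Z=0$, and then $\pi=0$.

Thus at each $t$ finitely many smooth variations span a complement of the range. Surjectivity is an open condition in $t$, and the interval is compact.
\end{pf}

Conversely, a non--zero solution of (\ref{eqKID}) annihilates all variations of the vacuum constraints. A vacuum section on which the linearization is onto is therefore non--degenerate. In particular, non--degeneracy is an open condition in $t$.

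\begin{lemma}\label{lemIFT}
In the situation of Lemma \ref{lemOnto}, let $\widetilde\Phi_t$ be a smooth family of maps which is sufficiently $C^1$--close to $\Phi_t$ on balls of fixed radius about $\xi_t$, uniformly in $t$. Then there is a smooth curve $\tilde\xi_t$ near $\xi_t$ such that $\widetilde\Phi_t(\tilde\xi_t)=0$ and $\widetilde\Phi_t'(\tilde\xi_t)$ is onto. Moreover, $\tilde\xi_t=\xi_t$ whenever $\widetilde\Phi_t(\xi_t)=0$.

If $\widetilde\Phi$ is obtained from (\ref{eqPhi}) by adding smooth fields, depending smoothly on $t$ and $s$, to $U$, $V$, $f$ and $\rho$, then the new solution is smooth on $I\times S$.
\end{lemma}

\begin{pf}
The surjective Fredholm operators $\Phi_t'(\xi_t)$ have right inverses which are smooth in $t$ locally. A partition of unity gives a global smooth right inverse $R_t$. The map $\eta\mapsto\eta-\widetilde\Phi_t(\xi_t+R_t\eta)$ is a contraction of a small ball in $Y$, uniformly in $t$. Its fixed point gives $\tilde\xi_t=\xi_t+R_t\eta$ with the stated properties.

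For the last claim, suppose that $U,V,a,b$ are smooth curves in $W^{j,4}$ and $\psi$ is a smooth curve in $W^{j+2,4}$, where $j\ge1$. The third and fourth equations give one more derivative of $a$ and $b$. The trace of the first equation then gives one more derivative of $\psi$, and its trace--free part one more derivative of $U-V$. The second equation does the same for $U+V$. The claim follows by induction on $j$.
\end{pf}

\section{A family of exact solutions with dust}
\label{secDust}

\begin{lemma}\label{lemDust}
Every admissible history on a compact interval is realized by a solution of (\ref{eqPhi}) all of whose sections are strict. If such solutions are given near the two ends, the solution can be chosen to agree with them near the ends.
\end{lemma}

The rest of this section is the proof. We choose $\beta$ and $W=\omega-D\ln b$ first. The equations for the other unknowns are then linear. All changes will be made away from the ends if solutions are given there.

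\subsection{The shift and the rotation form}

We look for smooth $\beta$ and $W$ with
\begin{equation}
b:=\tfrac12\tr\dot q-\Div\beta>0,\qquad \dd W=\Omega,\qquad Q(W)>0 . \label{eqOpen}
\end{equation}
Fix a smooth family $\omega_*$ with $\dd\omega_*=\Omega$. Near any given time, (\ref{eqOpen}) can be satisfied as follows. Take for $\beta$ the gradient for which $b=\dot A/A$, and take $W=\omega_*+\dd u$ with a function $u$ provided by strict stability. By (\ref{eqQW}) and $\Phi_3=0$, the solutions given near the ends also satisfy (\ref{eqOpen}). The conditions are convex, so a partition of unity in $t$ gives a global choice. We put
\begin{equation}
\omega=W+D\ln b . \label{eqOmegaW}
\end{equation}

Next we make $(q,\omega)$ asymmetric. For $0\ne Z\in\ck$ the map $u\mapsto\Lie_Z\dd u$ has infinite rank. By compactness there are functions $u_1,\dots,u_N$ on whose span it has rank at least $7$ for every $Z$ in the unit sphere of $\ck$. Add $\vartheta_0(t)\sum s_j\dd u_j$ to $W$, where the cutoff $\vartheta_0$ vanishes only near the ends at which solutions are given. Apply Lemma \ref{lemGeneric} to $G=\Lie_Z\omega$, with $P$ the six--dimensional set of pairs $(t,Z)$ such that $\vartheta_0(t)\neq0$ and $|Z|=1$. For some small $s$, (\ref{eqOpen}) still holds and all sections are asymmetric.

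\subsection{The momentum constraint}

Write $\omega=\omega_*+\dd u$ and $F=f-\dot u+\beta\cdot\omega-b$. Using (\ref{eqOmegaW}), the equation $\Phi_2=0$ becomes
\begin{equation}
\Div(U+V)=-\big(\dot\omega_*-i_\beta\Omega+b\,W-DF\big). \label{eqDivT}
\end{equation}
It has a solution $U+V$, necessarily unique and smooth, if and only if
\begin{equation}
\TT_t(Z):=\int Z\cdot\big(\dot\omega_*-i_\beta\Omega+b\,W-DF\big)=0\qquad\text{for all }Z\in\ck . \label{eqTorque}
\end{equation}
These six conditions include the balance of angular momentum. Choose any $F$ which agrees with the given solutions near the ends. Then $\TT_t$ vanishes near those ends, but it may be large elsewhere.

\emph{Small errors.} The derivative of $\TT_t\in\ck^*$ with respect to $F$, $\beta$ and the exact part of $W$ is onto. Indeed, let $Z\in\ck$ annihilate its range. The variation of $F$ gives $\Div Z=0$, so $Z$ is a Killing field. The variation of $W$ gives $Z(b)=0$. The variation of $\beta$, for which $\delta b=-\Div\delta\beta$, gives $\Lie_ZW=0$. Hence $\Lie_Z\omega=0$ and $Z=0$.

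By compactness we can fix finitely many such variations, with coefficients $s$, so that the resulting quadratic polynomial $\TT_t[s]$ has surjective derivative at $s=0$ for all $t$.

\emph{Large errors.} We now change $b$ and $W$ by terms which are small in $L^1$, but whose product tends to point forces cancelling $\TT_t[0]$.

Fix three distinct points $p_1,p_2,p_3$. Evaluation at these points is an isomorphism from $\ck$ to the sum of the three tangent planes. So there are covectors $m_i(t)$ with
\[
\TT_t[0](Z)=-\sum_i m_i(t)\cdot Z(p_i).
\]
Let $0\le\vartheta(t)\le1$ be a cutoff which equals $1$ on the supports of the $m_i$ and vanishes near the ends at which solutions are given. Let $C\ge\max|m_i|$.

Take disjoint isothermal charts $x$ centred at the $p_i$, and a cutoff $\eta(x)$ equal to $1$ near $x=0$. Take also a radial function $\zeta\ge0$ supported in the unit disc. For small $\epsilon>0$ define, in the $i$th chart,
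\begin{align*}
u_\epsilon&=\epsilon^{1/4}\,\vartheta(t)\,\eta(x)\,(|x|^2+\epsilon^2)^{1/4},\\
\mu_\epsilon\,\dd A&=\epsilon^{1/4}\,\big(C\vartheta(t)+m_i(t)\cdot x/\epsilon\big)\,\zeta(x/\epsilon)\,\epsilon^{-2}\,\dd^2x ,
\end{align*}
and extend both by zero. Note that $\mu_\epsilon\ge0$. We replace $W$ by $W+\dd u_\epsilon$ and $\beta$ by $\beta+D\psi_\epsilon$, where $-\Delta\psi_\epsilon=\mu_\epsilon-\bar\mu_\epsilon$ and the bar denotes the mean. Then $b$ is replaced by $b+\mu_\epsilon-\bar\mu_\epsilon$. As $\epsilon\to0$, the fields $\dd u_\epsilon$, $\mu_\epsilon$ and $D\psi_\epsilon$ tend to zero in $L^1$, uniformly in $t$. For $D\psi_\epsilon$ this holds because the gradient of the Green function is integrable.

Conditions (\ref{eqOpen}) survive. For $b$ this is clear. For $Q$, write $q=e^{2\phi}|\dd x|^2$ in the chart. In terms of flat derivatives and products,
\begin{equation}
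e^{2\phi}\big(Q(W+\dd u)-Q(W)\big)=\partial^2u-2W\cdot\partial u-|\partial u|^2 . \label{eqDeltaQ}
\end{equation}
With $w=|x|^2+\epsilon^2$ we have
\[
\partial^2 w^{1/4}\ge\tfrac14w^{-3/4},\qquad |\partial w^{1/4}|\le\tfrac12w^{-1/4}.
\]
Hence (\ref{eqDeltaQ}) is non--negative for $u=u_\epsilon$ on a disc whose radius does not depend on $\epsilon$. Outside this disc it is $O(\epsilon^{1/4})$. So $Q$ stays positive for small $\epsilon$, uniformly in $t$ and in small $s$.

Consider now $\TT_t[s]$ for the new fields. Every new term tends to zero, except for $\int\mu_\epsilon\,Z(u_\epsilon)$. After rescaling $x$ by $\epsilon$ we see that this term tends to
\[
\vartheta\sum_i\int_{\mathbb{R}^2}(C\vartheta+m_i\cdot x)\,\zeta(x)\,\frac{Z(p_i)\cdot x}{2(1+|x|^2)^{3/4}}\,\dd^2x=c\sum_i m_i\cdot Z(p_i),
\]
where $c>0$ depends only on $\zeta$. We normalize $\zeta$ so that $c=1$. The coefficients of the new polynomial then converge, uniformly in $t$, to those of $\TT_t[s]-\TT_t[0]$. The contraction argument of Lemma \ref{lemIFT} gives a smooth $s_\epsilon(t)$ for which (\ref{eqTorque}) holds exactly. It tends to zero uniformly, and it vanishes near the ends at which solutions are given.

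The sections remain asymmetric for small $\epsilon$. Indeed, the new $W$ and $\ln b$ converge in $L^1$ to the old ones. So the new $\omega$ converges to the old one as a distribution, uniformly in $t$. A sequence of unit symmetries $Z_\epsilon\in\ck$ at times $t_\epsilon$ would have a subsequence converging to a symmetry of one of the old sections.

We fix such an $\epsilon$. Equation (\ref{eqDivT}) now determines $U+V$, the trace--free part of $\Phi_1=0$ determines $U-V$, and $F$ determines $f$. Thus $\Phi_1=\Phi_2=0$.

\subsection{The remaining equations}

By (\ref{eqQW}), $Lb>0$. We satisfy $\Phi_3=0$ by defining
\[
\rho=a\,Lb-|U|^2 .
\]
Then $\Phi_4=0$ is the linear equation
\begin{equation}
\Big(L^*-\frac{Lb}{b}\Big)a=f+\frac{|V|^2-|U|^2}{b}. \label{eqLinearA}
\end{equation}
The operator $L-Lb/b$ annihilates $b>0$, so its principal eigenvalue is zero. Therefore (\ref{eqLinearA}) is solvable exactly when $\int(bf+|V|^2-|U|^2)=0$, and the kernel is spanned by a positive function $a_0$.

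We meet the solvability condition by adding a function of $t$ to $f$. This does not affect $\Phi_2$, and the added function vanishes near the ends at which solutions are given. Since the kernel has constant dimension, $a_0$ and a particular solution $a_1$ can be chosen smoothly in $t$. For a large constant $C'$, the solution $a=a_1+C'a_0$ gives $\rho>0$, and hence $a>0$.

The solutions of (\ref{eqLinearA}) with $\rho>0$ form a convex set. A cutoff in $t$ therefore joins $a$ to the functions given near the ends. This proves Lemma \ref{lemDust}.

\section{Vacuum solutions}
\label{secVacuum}

\subsection{Replacing the dust by shear}

\begin{lemma}\label{lemWaves}
For every regular solution of (\ref{eqPhi}) there is a vacuum DH with the same $q$ and $\omega$. All its sections are non--degenerate, and it agrees with the given solution on every section where $\rho\equiv0$.
\end{lemma}

\begin{pf}
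Identify $S$ with the unit sphere in $\mathbb{R}^3$ and let $x_1$, $x_2$ be two Cartesian coordinates. Choose smooth $\eta_1$, $\eta_2$ with $\eta_1^2+\eta_2^2=1$, such that $\eta_i$ vanishes near the two critical points of $x_i$. Away from these points let $e_i$ be a $q$--unit one--form orthogonal to $Dx_i$. With the fields $h_j$ of Lemma \ref{lemOnto}, put
\[
\alpha=\sqrt\rho\,\Big(1+\sum_j s_jh_j\Big),\qquad B_i=4\alpha\,\eta_i\;e_i\otimes e_i .
\]
Define symmetric tensors $B_i'$ by
\[
B_i'=\frac{(w\cdot p)\,p\otimes p}{|p|^4}-\frac{p\otimes w+w\otimes p}{|p|^2},\qquad p=Dx_i,\quad w=\Div B_i .
\]
Then $B_i(Dx_i,\cdot)=0$ and $B_i'(Dx_i,\cdot)=-\Div B_i$. For large $\lambda$ let
\[
\Theta=\sum_{i=1}^2\Big(\cos(\lambda x_i)\,B_i+\lambda^{-1}\sin(\lambda x_i)\,B_i'\Big).
\]
Direct computation, with $|(e_i\otimes e_i)^\circ|^2=\frac12$, gives
\begin{align}
\Div\Theta&=\lambda^{-1}\sum_i\sin(\lambda x_i)\Div B_i', \label{eqDivTheta}\\
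\tfrac14|\Theta^\circ|^2&=\alpha^2+\alpha^2\sum_i\eta_i^2\cos(2\lambda x_i)\nonumber\\
&\quad+\tfrac12\cos(\lambda x_1)\cos(\lambda x_2)\,B_1^\circ\cdot B_2^\circ+O(\lambda^{-1}). \label{eqThetaSq}
\end{align}

Let $\widetilde\Phi_t(\xi)$ be the \emph{vacuum} constraints, that is, (\ref{eqPhi}) with $\rho=0$, evaluated after the substitution
\[
U\to U+\tfrac12\Theta^\circ,\qquad V\to V+\tfrac12\Theta^\circ,\qquad f\to f-\tfrac12\tr\Theta .
\]
We compare it with $\Phi_t(\xi)$, whose source is $\alpha^2$. We have $\widetilde\Phi_1=\Phi_1$ and $\widetilde\Phi_2=\Phi_2-\Div\Theta$, while
\begin{align*}
\widetilde\Phi_3-\Phi_3&=-a^{-1}\big(U\cdot\Theta^\circ+\tfrac14|\Theta^\circ|^2-\alpha^2\big),\\
\widetilde\Phi_4-\Phi_4&=\tfrac12\tr\Theta-b^{-1}\big(V\cdot\Theta^\circ+\tfrac14|\Theta^\circ|^2-\alpha^2\big).
\end{align*}
By (\ref{eqThetaSq}), these two differences are finite sums of terms $g_\lambda\,G(t,\xi)$. Here $G$ is a smooth map into $W^{1,4}$ which does not depend on $\lambda$ and is $C^1$--bounded near $\xi_t$. The function $g_\lambda$ on $S$ is either $O(\lambda^{-1})$ or a cosine of $\lambda$ times a non--zero linear function. In both cases it is bounded and tends weakly to zero.

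Multiplication by such a $g_\lambda$ tends to zero in norm as an operator $W^{1,4}\to W^{-1,4}$. To see this, let $w_\lambda$ be bounded in $W^{1,4}$. A subsequence converges uniformly, so along it $g_\lambda w_\lambda$ tends weakly to zero in $L^4$. The embedding $L^4\subset W^{-1,4}$ is compact, so the convergence is strong in $W^{-1,4}$.

Together with (\ref{eqDivTheta}), this shows that $\widetilde\Phi_t\to\Phi_t$ in $C^1$, uniformly in $t$. For large $\lambda$, Lemma \ref{lemIFT} gives a smooth vacuum solution with $a,b>0$. Its linearization is onto, so its sections are non--degenerate. Where $\rho\equiv0$ we have $\Theta=0$, and the solution is unchanged.
\end{pf}

\subsection{Proofs of Theorems \ref{thHistory} and \ref{thGluing}}

For a compact interval, Theorem \ref{thHistory} follows from Lemmas \ref{lemDust} and \ref{lemWaves}.

For Theorem \ref{thGluing} we first check that an admissible history joining the two ends exists. We extend an argument of \cite{MS} to rotating sections. Near each end write $q=e^{2\phi}q_*$ with the same unit round metric $q_*$, and choose $W$ as in (\ref{eqOpen}). With operators and norms taken in $q_*$,
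\[
e^{2\phi}Q(W)=1-\Delta\phi+\Div W-|W|^2 .
\]
This is concave in the pair $(\phi,W)$, so the two ends can be joined by convex combinations. The expression does not change when a function of $t$ is added to $\phi$. Since $A(0)<A(1)$ and $\dot A>0$ near the ends, we can use this freedom to make $\dot A>0$ everywhere.

Now take any such history. Choose $\tau>0$ so small that it agrees with that of the first DH on $[0,3\tau]$, and the sections there are non--degenerate. Let $\vartheta(t)$ be smooth, zero for $t\le\tau$ and positive for $t>\tau$. Apply Lemma \ref{lemIFT} on $[0,3\tau]$, taking for $\widetilde\Phi$ the constraints with the source $\rho=c\,\vartheta(t)^2$, where $c>0$ is small. The new solution equals the given one on $[0,\tau]$. Its sections are strict for $t>\tau$, because $q$ and $\omega$ have not changed. Do the same at the other end.

Lemma \ref{lemDust} on $[2\tau,1-2\tau]$ joins the two pieces into a regular solution over $[0,1]$. Lemma \ref{lemWaves} turns it into a vacuum DH without changing it near the ends. This proves Theorem \ref{thGluing}, with all sections non--degenerate.

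Finally, let $I$ be an arbitrary interval. Divide it into a locally finite family of compact intervals. Realize the history on small disjoint compact neighbourhoods of the division points, and fill in the gaps by Theorem \ref{thGluing}. This completes the proof of Theorem \ref{thHistory}.

\subsection{Kerr sections and angular momentum}
\label{secKerr}

It is known that subextremal Kerr horizons satisfy our hypotheses, and the check is short. Let $M$ be the mass, $J$ the angular momentum and $j=J/M$. In ingoing Kerr coordinates the spheres of constant $v$ and $r$ have area density
\[
\sin\theta\,\big[(r^2+j^2)^2-(r^2-2Mr+j^2)\,j^2\sin^2\theta\big]^{1/2}.
\]
At $r=r_+$ the $r$--derivative of the bracket is $4r_+(r_+^2+j^2)-2(r_+-M)j^2\sin^2\theta>0$. The vector $-\partial_r$ is future null and transverse to the horizon, and its projection to the section is divergence--free. Since $\theta^l=0$, it follows that $\theta^k<0$. Now take for $n$ the Killing generator of the horizon. Equation (\ref{eqA}) reads $L^*a=\kappa$, where $\kappa>0$ is the surface gravity. So the sections are strictly stable.

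Theorem \ref{thHistory} therefore has the following consequence. \emph{Let $M(t)>0$ and $J(t)$ be smooth, with $|J|<M^2$. There is a vacuum DH whose section $S_t$ has exactly the geometry of the Kerr horizon with these parameters if and only if}
\[
\frac{\dd}{\dd t}\Big(M^2+\sqrt{M^4-J^2}\Big)>0 .
\]
For instance, the mass may decrease, the spin may change sign, or all the sections may be round with $\Omega=0$.

The change of $J$ is compatible with the axial symmetry of every $(q_t,\Omega_t)$. For a $t$--independent Killing field $Z$ of the sections, $J=-\frac1{8\pi}\int Z\cdot\omega$, and (\ref{eqOmega}) gives
\[
\dot J=\frac1{8\pi}\int\beta\cdot\Lie_Z\omega .
\]
The form $\Lie_Z\omega$ is exact, but it need not vanish. The reason is that the normalization $\theta^k=-1$ depends on how the section is embedded, and the embedding need not be symmetric.

\section{From one isolated horizon to another}
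\label{secTransition}

\subsection{Small perturbations of a non--expanding horizon}

Where $H$ becomes null, a solution of the constraints no longer gives Cauchy data. Near those sections we construct the spacetime first, by sending a weak wave with a smooth front across the horizon. The following lemma is proved in Appendix \ref{appFront}.

\begin{lemma}\label{lemFront}
Let $S_0$ be a strictly stable section, with $\theta^k<0$, of a non--expanding horizon $H_0$ in a vacuum spacetime with metric $g_0$. Let $\hat\sigma$ be a symmetric trace--free tensor on $S_0$. Near $S_0$ there are a smooth vacuum metric $g$ and a function $v$, increasing to the future and zero on $S_0$, whose level sets are ingoing null hypersurfaces, such that $g=g_0$ for $v\le0$.

The level sets contain sections $S_v$ which form a smooth MTT and lie in $H_0$ for $v\le0$. For a suitable smooth identification of these sections, as $v\to0^+$,
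\begin{equation}
q_v=q_0+O(v^2e^{-1/v}),\qquad \sigma^l=e^{-1/v}\big(\hat\sigma+O(v)\big) \label{eqFront}
\end{equation}
in every $C^j(S)$. The same holds with past and future exchanged.
\end{lemma}

Orient $n$ so that $a>0$. If $\hat\sigma\not\equiv0$, then (\ref{eqB}) and strict stability give $b>0$ for small $v>0$. So the tube is a radiative DH there. In order to glue it we need its sections to be non--degenerate.

\begin{lemma}\label{lemNondeg}
After an arbitrarily small displacement of $S_0$ within $H_0$, the tensor $\hat\sigma\not\equiv0$ can be chosen so that $S_v$ is non--degenerate for all small $v>0$.
\end{lemma}

\begin{pf}
A displacement of $S_0$ by $zl$ preserves $q$. By (\ref{eqOmega}) and (\ref{eqA}), it changes $\omega$ by $DL^*z$ to first order. For a Killing field $Z\ne0$ the map $z\mapsto\Lie_ZDL^*z$ has infinite rank. We apply Lemma \ref{lemGeneric} to a large finite--dimensional family of small displacements, with $P$ the unit sphere of Killing fields. It makes $(q_0,\omega_0)$ asymmetric. Strict stability and $\theta^k<0$ persist.

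Let ${\cal Z}$ be the space of functions $z$ on $S_0$ such that $DL^*z=\Lie_Z\omega_0$ for some Killing field $Z$. Since $L^*$ is invertible, $1\le\dim{\cal Z}\le4$. We claim that $\hat\sigma$ can be chosen with the following property:
\begin{quote}
$(*)$ For every non--zero $z\in{\cal Z}$ there is a divergence--free symmetric tensor $\Theta$ with $\int z\,\hat\sigma\cdot\Theta\neq0$.
\end{quote}
Every function orthogonal to $\Div Z$ for all $Z\in\ck$ is the trace of a divergence--free $\Theta$. If $z\Theta^\circ=0$, this trace must be locally constant on the set where $z\neq0$. Hence, for $z\neq0$, the tensors $z\Theta^\circ$ span an infinite--dimensional space. By compactness there are finitely many trace--free $\hat\sigma_i$ and divergence--free $\Theta_j$ such that the matrix $\int z\,\hat\sigma_i\cdot\Theta_j$ has rank at least $4$ for every unit $z\in{\cal Z}$. Lemma \ref{lemGeneric} gives a combination $\hat\sigma$ of the $\hat\sigma_i$ which satisfies $(*)$. It is necessarily non--zero.

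Suppose now that (\ref{eqKID}) has solutions $(Z_v,z_v,y_v)$ of unit $W^{1,2}$ norm for a sequence $v\to0^+$. The first equation of (\ref{eqKID}) is elliptic for $Z$, the second for $z$ and the third for $y$. Applied in turn, they bound the solutions in every Sobolev space. So a subsequence converges smoothly to a non--zero limit $(Z,z,y)$.

By (\ref{eqFront}) and the third equation, $y_v=O(e^{-2/v})$. Thus $y=0$, the field $Z$ is a Killing field of $q_0$, and $\Lie_Z\omega_0=DL^*z$. Hence $z\in{\cal Z}$, and $z\ne0$ by asymmetry. On the other hand, the first equation and (\ref{eqFront}) give
\[
e^{1/v}\,\Lie_{Z_v}q_0\longrightarrow 2z\hat\sigma .
\]
The left side is orthogonal to every divergence--free symmetric tensor. This contradicts $(*)$.
\end{pf}

\subsection{Proof of Theorem \ref{thTransition}}

Apply Lemmas \ref{lemFront} and \ref{lemNondeg} to $H_-$, and their time reverses to $H_+$. We obtain two vacuum spacetimes. In the first, the past part of $H_-$ continues smoothly as a short radiative DH. In the second, a short radiative DH continues smoothly as the future part of $H_+$.

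Choose a non--degenerate section in each of the two DH's, so close to $S_\pm$ that the first has smaller area than the second. Join them by Theorem \ref{thGluing}. After reparametrizing $t$ we have a manifold $H=\mathbb{R}\times S$ with smooth vacuum Cauchy data on $0<t<1$.

For some $\tau>0$, the parts $t<\tau$ and $t>1-\tau$ are embedded in the two spacetimes above. The part $0<t<1$ is embedded in a vacuum development of its data. Choose a future transverse vector field along each of the three pieces, equal to the unit normal for $\tau/2\le t\le1-\tau/2$. The exponential maps of these fields transfer the three metrics to neighbourhoods of the pieces in $H\times\mathbb{R}$.

Use the middle metric only over $\tau/2<t<1-\tau/2$. On the two overlaps we then have vacuum metrics in Gaussian normal coordinates with the same Cauchy data. They agree near $H$ by local uniqueness for the Einstein equations. They therefore define one smooth vacuum metric on a neighbourhood of $H\times\{0\}$, and it has the required properties. Kerr horizons satisfy the hypotheses by Sec.~\ref{secKerr}. This proves Theorem \ref{thTransition}.

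By Theorem \ref{thHistory} and two applications of Theorem \ref{thGluing}, the dynamical phase can also be made to contain any admissible history on a compact interval whose areas lie strictly between those of $S_-$ and $S_+$.

\appendix

\section{Cauchy data on a dynamical horizon}
\label{appK}

Given a solution of (\ref{eqPhi}) with $a,b>0$, put $N=\sqrt{2ab}$ and $\nu=n/N$. Define the metric on $H$ by declaring $\nu$ a unit normal of the sections $(S_t,q)$. Define the extrinsic curvature by
\begin{gather*}
N\KK_{AB}=U_{AB}+V_{AB}-\tfrac12b\,q_{AB},\qquad
\KK_{A\nu}=X_A:=\omega_A+\tfrac12D_A\ln\frac ab,\\
N\KK_{\nu\nu}=\kappa':=f-\tfrac12b+\tfrac12\Lie_n\ln\frac ab .
\end{gather*}
By $\Phi_1=0$, the second fundamental form of $S_t$ in $H$ is $(U-V+\frac12bq)/N$. So the sections have $\theta^l=0$ and $\theta^k<0$, and $\dd X=\Omega$.

Let ${\cal J}$ be the divergence of $\KK$ minus the gradient of its trace, and let $2{\cal H}={}^{(3)}\!R+(\tr\KK)^2-|\KK|^2$. The $2+1$ decomposition gives
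\begin{align*}
N{\cal J}_A&=\big(\Lie_nX+bX+\Div(U+V)+\tfrac12Db-b\,D\ln N-D\kappa'\big)_A,\\
N^2{\cal J}_\nu&=N\Lie_n(b/N)+b\kappa'+\tfrac12b^2-|U|^2+|V|^2+\Div(N^2X),\\
{\cal H}+{\cal J}_\nu&=Q(X-D\ln N)-2|U|^2/N^2 .
\end{align*}
We have $\Div(N^2X)=aLb-bL^*a$ and $X-D\ln N=\omega-D\ln b$. With these identities the three right sides become
\[
-\Phi_2,\qquad a\Phi_3-b\Phi_4,\qquad \frac{\Phi_3}{b}+\frac{\rho}{ab}.
\]
Hence ${\cal J}=0$ and ${\cal H}=\rho/(ab)$. For $\rho=0$ these are the vacuum constraints.

\section{A wave front crossing the horizon}
\label{appFront}

We prove Lemma \ref{lemFront}. The sign of $\theta^k$ is used only to normalize $l$ at the very end, so the time--reversed statement has the same proof.

We use two existence theorems for smooth data on two null hypersurfaces which meet in a sphere. For the vacuum Einstein equations, data satisfying the null constraints have a smooth solution in a future neighbourhood of the two hypersurfaces \cite{Rendall,Luk}. The same holds for semilinear wave systems, provided that the transport equations for the first transverse derivatives have solutions along the hypersurfaces \cite{CCW}.

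\emph{Coordinates.} Let ${\cal N}$ be the ingoing null hypersurface through $S_0$, and $S'$ a section of it slightly to the past of $S_0$. Let ${\cal C}$ be the outgoing null hypersurface through $S'$, with an affine parameter $v$ which vanishes on $S'$. From the sections of ${\cal C}$ send out the ingoing null geodesics, with affine parameter $r$. The metric takes the form
\begin{equation}
-2\,\dd v\,(\dd r+\alpha\,\dd v)+q_{AB}(\dd x^A+B^A\dd v)(\dd x^B+B^B\dd v), \label{eqGNC}
\end{equation}
with $\alpha=\partial_r\alpha=0$ and $B=0$ on ${\cal C}=\{r=0\}$. We can arrange that $S_0=\{v=0,r=1\}$. We work near the segment of ${\cal N}$ from $S'$ to $S_0$ and shrink the neighbourhood when needed.

In this appendix $k=\partial_r$ and $l=\partial_v-\alpha\,\partial_r-B$. We write $\chi^k$, $\chi^l$ for the null second fundamental forms of the coordinate spheres. In vacuum the null structure equations give
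\begin{equation}
\begin{aligned}
\partial_rq&=2\chi^k,\qquad \partial_rB^A=2\omega^A,\qquad
\partial_r\omega=\Div\chi^k-D\theta^k-\theta^k\omega,\\
\partial_r\theta^l&=-\theta^k\theta^l-\tfrac12\RR-\Div\omega+|\omega|^2,\\
\partial_r\chi^l_{AB}&=2\chi^k_{C(A}\chi^{l\,C}_{B)}-\tfrac12\theta^k\chi^l_{AB}-\tfrac12\theta^l\chi^k_{AB}\\
&\quad-\tfrac14\RR\,q_{AB}-D_{(A}\omega_{B)}+\omega_A\omega_B .
\end{aligned}\label{eqRadial}
\end{equation}
In addition $\partial_r^2\alpha$ is a polynomial in $q^{-1}$, $\RR$, $\omega$, $\chi^k$, $\chi^l$, and
\begin{equation}
\partial_vq=2\chi^l+2\alpha\chi^k+\Lie_Bq . \label{eqV}
\end{equation}

\emph{A class of functions.} For $m\in\mathbb{Z}$ let $\EE_m$ consist of the fields $v^me^{-1/v}u$, with $u$ smooth for $v\ge0$. Let $\EE$ be the union of these classes. Each $\EE_m$ is preserved by multiplication by smooth fields, by derivatives in $r$ and $x$, and by integration in $r$. The derivative $\partial_v$ maps $\EE_m$ to $\EE_{m-2}$. Integration from $v=0$ maps $\EE_m$ to $\EE_{m+2}$, because
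\[
\int_0^v w^me^{-1/w}u(w)\,\dd w=v^{m+2}e^{-1/v}\int_0^\infty\frac{e^{-\tau}}{(1+v\tau)^{m+2}}\,u\Big(\frac v{1+v\tau}\Big)\dd\tau .
\]
We shall repeatedly use the following consequence of the mean value theorem: the difference of two smooth solutions of a smooth differential equation satisfies a linear equation with smooth coefficients.

\emph{The new metric.} Keep the data of $g_0$ on ${\cal N}$, including $\omega$ and $\theta^l$ on $S'$. On ${\cal C}$, for $v\ge0$, replace the conformal class of $q$ by that of $q+2v^2e^{-1/v}\sigma_*$. Here $\sigma_*$ is a $v$--independent symmetric tensor, trace--free on $S'$. Solve the null constraints on ${\cal C}$ for small $v$, and let $g$ be the resulting vacuum metric, written in the form (\ref{eqGNC}).

Let $[\,\cdot\,]$ denote the value of a quantity for $g$ minus its value for $g_0$. The constraints on ${\cal C}$ are ordinary differential equations in $v$. They give
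\begin{equation}
[q],\ [\omega],\ [\theta^l],\ [\chi^k]\in\EE_2,\qquad [\chi^l]-e^{-1/v}\sigma_*\in\EE_1\qquad\text{on }{\cal C}. \label{eqOnC}
\end{equation}
If $[q]$ vanishes to order $j$ at $v=0$, then by integration in $r$ so do all the other differences. By (\ref{eqV}), $[q]$ then vanishes to order $j+1$. Hence $g-g_0$ vanishes to infinite order on ${\cal N}$, and $g$ extends smoothly by $g_0$ to $v\le0$.

\emph{The difference $g-g_0$ lies in $\EE$.} Let $\Psi$ be the wave map from $g$ to $g_0$ which is the identity on ${\cal N}\cup{\cal C}$. Its transport equations are linear, so it exists. The transport equations on ${\cal N}$ show that $\Psi-\mathrm{id}$ vanishes there to infinite order. In particular $\Psi$ is a diffeomorphism near ${\cal N}$. The transport equation on ${\cal C}$ involves $g$ only through $q$, $\omega$ and the two expansions. So (\ref{eqOnC}) gives $\partial_r(\Psi-\mathrm{id})\in\EE$ on ${\cal C}$.

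Both $\hat g=\Psi_*g$ and $g_0$ solve the Einstein equations in the wave gauge with target $g_0$. Their difference $w=\hat g-g_0$ therefore solves a homogeneous linear system ${\cal P}w=0$, with smooth coefficients and principal part $\Box_{g_0}$. It vanishes to infinite order on ${\cal N}$, and its restriction to ${\cal C}$ lies in some $\EE_m$.

We use the classical progressing wave expansion. Since $\nabla v=-\partial_r$ is null,
\[
{\cal P}\big(v^me^{-1/v}u\big)=v^{m-2}e^{-1/v}\big((1+mv)(-2\partial_r+E)u+v^2{\cal P}u\big)
\]
for a smooth matrix $E$. We require the last bracket to vanish to infinite order at $v=0$. This determines the Taylor coefficients of $u$ in $v$ one after another, by linear equations in $r$ with initial values given by $w|_{\cal C}$. By Borel's lemma there is a smooth $u$ with these coefficients such that $w_1=v^me^{-1/v}u$ equals $w$ on ${\cal C}$.

Now $w-w_1$ has zero characteristic data. Every derivative of ${\cal P}(w-w_1)$ is $O(v^je^{-1/v})$ for every $j$. Extend $w-w_1$ by zero to $v<0$, and apply the standard energy estimates for the linear characteristic problem in the regions $v\le v_0$. Their constants do not depend on $v_0$. They show that every derivative of $w-w_1$ is also $O(v^je^{-1/v})$ for every $j$. Hence $w\in\EE$.

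The curves $r\mapsto\Psi(v,r,x)$ are geodesics of $\hat g$, and the curves $r\mapsto(v,r,x)$ are geodesics of $g_0$. Their difference solves a linear equation in $r$ with source and initial values in $\EE$. So $\Psi-\mathrm{id}\in\EE$, and $g-g_0=\Psi^*\hat g-g_0\in\EE$.

\emph{The leading term.} Suppose that $[q]\in\EE_m$ with $m\le2$, and put $m'=\min(m,0)$. We integrate the radial equations with the initial values (\ref{eqOnC}). This shows that $[\chi^k]$, $[\omega]$, $[B]$ and $[\theta^l]$ lie in $\EE_m$, and that $[\chi^l]$ and $[\alpha]$ lie in $\EE_{m'}$. Then (\ref{eqV}) gives $[q]\in\EE_{m'+2}$. After finitely many steps,
\begin{equation}
[q],\ [\chi^k],\ [\omega],\ [\theta^l]\in\EE_2,\qquad [\chi^l]-e^{-1/v}\sigma(r,x)\in\EE_1 \label{eqLeading}
\end{equation}
for some smooth $\sigma$. It is trace--free on ${\cal N}$, because $[\theta^l]\in\EE_2$. By the last equation of (\ref{eqRadial}), it solves a homogeneous linear equation in $r$ along each generator, with $\sigma(0,\cdot)=\sigma_*$. So $\sigma(1,\cdot)$ can be made equal to any trace--free tensor on $S_0$.

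\emph{The marginally trapped sections.} Consider a graph $r=h(x)$ in a level set of $v$. Its outgoing null normal is $l+Dh+\frac12|Dh|^2k$. Its outgoing second fundamental form and expansion differ from $\chi^l$ and $\theta^l$ by terms built only from $q$, $\chi^k$, $\omega$ and two derivatives of $h$.

At $S_0$ the linearization of the expansion in $h$ is $-L$, which is invertible. The implicit function theorem and elliptic regularity give a unique smooth family of marginally trapped graphs $h_v$ near $S_0$, as in \cite{AMS}. For $g_0$ these graphs are the sections of $H_0$. They have zero shear, and their metric is $q_0$ once they are identified along the generators of $H_0$.

By (\ref{eqLeading}) and the invertibility of the linearization, $[h_v]=O(v^2e^{-1/v})$ in every $C^j(S)$. Substituting this into the metric and the shear of the graph gives (\ref{eqFront}). In the normalization $\theta^k=-1$ the leading coefficient is $\hat\sigma=|\theta^k|\,\sigma(1,\cdot)$, where $\theta^k$ is the expansion of $\partial_r$ on $S_0$. This tensor is arbitrary, and Lemma \ref{lemFront} is proved.

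\begin{thebibliography}{99}

\bibitem{AK04} A. Ashtekar and B. Krishnan, \emph{Isolated and dynamical horizons and their applications}, Living Rev. Relativ. \textbf{7}, 10 (2004).

\bibitem{AK25} A. Ashtekar and B. Krishnan, \emph{Quasi-local black hole horizons: recent advances}, arXiv:2502.11825.

\bibitem{AKKL} A. Ashtekar, N. Khera, M. Kolanowski and J. Lewandowski, \emph{Non-expanding horizons: multipoles and the symmetry group}, arXiv:2111.07873.

\bibitem{K06} M. Korzy\'nski, \emph{Isolated and dynamical horizons from a common perspective}, Phys. Rev. D \textbf{74}, 104029 (2006), arXiv:gr-qc/0605019.

\bibitem{BI} R. Bartnik and J. Isenberg, \emph{Spherically symmetric dynamical horizons}, Class. Quantum Grav. \textbf{23}, 2559 (2006).

\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. \textbf{12}, 853 (2008); see also Phys. Rev. Lett. \textbf{95}, 111102 (2005).

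\bibitem{An} X. An, \emph{Emergence of apparent horizon in gravitational collapse}, Ann. PDE \textbf{6}, 10 (2020).

\bibitem{Smith} B. Smith, \emph{Black hole initial data with a horizon of prescribed intrinsic and extrinsic geometry}, arXiv:0912.5015.

\bibitem{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Class. Quantum Grav. \textbf{32}, 205002 (2015).

\bibitem{KU} C. Kehle and R. Unger, \emph{Event horizon gluing and black hole formation in vacuum: the very slowly rotating case}, arXiv:2304.08455.

\bibitem{Cz} S. Czimek, \emph{Characteristic gluing to extremal Kerr horizons and the third law of black hole thermodynamics in vacuum}, arXiv:2610.35836.

\bibitem{BBGV} I. Booth, L. Brits, J. A. Gonzalez and C. Van Den Broeck, \emph{Marginally trapped tubes and dynamical horizons}, Class. Quantum Grav. \textbf{23}, 413 (2006).

\bibitem{Burnett} G. A. Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30}, 90 (1989).

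\bibitem{HL} C. Huneau and J. Luk, \emph{High-frequency backreaction for the Einstein equations under polarized $\mathbb{U}(1)$ symmetry}, arXiv:1706.09501.

\bibitem{LR} J. Luk and I. Rodnianski, \emph{High-frequency limits and null dust shell solutions in general relativity}, arXiv:2009.08968.

\bibitem{Touati} A. Touati, \emph{High-frequency solutions to the constraint equations}, arXiv:2206.13062.

\bibitem{CR} S. Czimek and I. Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, arXiv:2210.09663.

\bibitem{G05} E. Gourgoulhon, \emph{Generalized Damour--Navier--Stokes equation applied to trapping horizons}, Phys. Rev. D \textbf{72}, 104007 (2005).

\bibitem{BF} I. Booth and S. Fairhurst, \emph{Isolated, slowly evolving, and dynamical trapping horizons: geometry and mechanics from surface deformations}, Phys. Rev. D \textbf{75}, 084019 (2007).

\bibitem{CD} P. T. Chru\'sciel and E. Delay, \emph{On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications}, M\'em. Soc. Math. Fr. \textbf{94} (2003).

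\bibitem{Rendall} A. D. Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. R. Soc. Lond. A \textbf{427}, 221 (1990).

\bibitem{Luk} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, arXiv:1107.0898.

\bibitem{CCW} A. Cabet, P. T. Chru\'sciel and R. Tagne Wafo, \emph{On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations}, arXiv:1406.3009.

\end{thebibliography}

\end{document}
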